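\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Arith}{Arith}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Luc}{\mathrm{Luc}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\tp}{{\mathsf T}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
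\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\title{Arithmetical structures on subdivided graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The arithmetical structures on a connected graph are the labelings of its vertices by relatively prime positive integers in which each label divides the sum of the neighboring labels. On paths and bidents, their number grows like the Catalan numbers. In this paper, we determine how the number grows when an arbitrary set of edges of an arbitrary fixed graph is replaced by paths of length $n$. Apart from cycles, there are three possibilities: Catalan growth, growth $\exp(n^{\kappa+1+o(1)})$ for an explicit positive integer $\kappa$, and growth $\exp(\exp(n^{1-o(1)}))$. The last already occurs for a tree with three leaves. We also characterize the hereditary classes of graphs on which the growth is at most exponential, and we find a parallel trichotomy for the largest order of a critical group.
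\end{abstract}

\section{Introduction}

Lorenzini~\cite{L89} defined arithmetical structures in order to study the intersection matrices of degenerating curves, and he proved that a connected graph carries only finitely many of them. The basic enumerative problem is to say how many there are and which features of the graph govern the answer. In this paper, we solve this problem at the level of growth rates for every family obtained from a fixed graph by lengthening some of its edges. Three such families are shown in Figure~\ref{fig:examples}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\draw (-.5,.5) node[v]{} -- (0,0) node[v]{} -- (-.5,-.5) node[v]{};
\draw (2.5,.5) node[v]{} -- (2,0) node[v]{} -- (2.5,-.5) node[v]{};
\draw[dashed] (0,0) -- (2,0);
\node at (1,-1.2) {$\Theta(4^n n^{-3/2})$};
\draw[dashed] (4,0) node[v]{} -- (5.6,0) node[v]{} -- (7.2,0) node[v]{};
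\draw (5.6,0) -- (5.6,.6) node[v]{};
\node at (5.6,-1.2) {$\exp(n^{2+o(1)})$};
\draw[dashed] (8.8,-.6) node[v]{} -- (10,0) node[v]{} -- (11.2,-.6) node[v]{};
\draw[dashed] (10,0) -- (10,1.3) node[v]{};
\node at (10,-1.2) {$\exp(\exp(n^{1-o(1)}))$};
\end{tikzpicture}
\caption{Three families of trees and their numbers of arithmetical structures. Each dashed segment is a path of length $n$.\label{fig:examples}}
\end{figure}

All graphs in this paper are finite and simple. Let $G$ be connected, with vertex set $V$ of size $N\geq2$ and adjacency matrix $A$. An \emph{arithmetical structure} on $G$ consists of vectors $\vd,\vr\in\ZZ_{>0}^V$ such that $\vr$ is primitive and lies in the kernel of $L=\diag(\vd)-A$. The matrix $L$ has rank $N-1$~\cite{L89}, so each of $\vd$ and $\vr$ determines the other. The torsion subgroup of the cokernel of $L$ is the \emph{critical group} of the structure. We write $\Arith(G)$ for the set of arithmetical structures on $G$ and $C(n)=\frac1{n+1}\binom{2n}{n}$ for the Catalan numbers.

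Braun et al.~\cite{B18} showed that a path on $N$ vertices has $C(N-1)$ arithmetical structures and that a cycle has $\binom{2N-1}{N-1}$. Archer et al.~\cite{A20} proved that the number on a bident, which is a path with two leaves added at one end, is within a constant factor of $C(N)$. They proposed Y-graphs (three paths with a common endpoint) and I-graphs (the affine Dynkin diagrams of type $D$) as the next cases to study. The smoothing method of these papers has also been applied to paths with a doubled edge~\cite{GW} and to coconut trees~\cite{Coconut}, and Corrales and Valencia~\cite{CV} used subdivision to give exponential lower bounds for general subdivided graphs. Keyes and Reiter~\cite{KR} proved a doubly exponential upper bound valid for all graphs. Lower bounds of that shape are known for stars and complete graphs, whose arithmetical structures come from Egyptian fractions: the number of solutions of $\sum_{i=1}^N1/x_i=1$ is at least $\exp(\exp(cN/\log N))$ by Konyagin~\cite{Kon}, and this was recently improved to $\exp(\exp(cN))$ in~\cite{OAI}; see also~\cite{BvD}. We know of no earlier superexponential lower bound for any family of graphs of bounded degree.

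To state our results, fix a connected graph $H$ and a nonempty set $F$ of its edges. A \emph{subdivision} of $(H,F)$ is obtained by replacing each edge in $F$ with a path of positive length, called a \emph{strand}. Let $H_n$ be the subdivision in which every strand has length $n$. The \emph{hubs} are the connected components that remain when the edges in $F$ are deleted from $H$, and the \emph{valence} of a hub is the number of ends of edges of $F$ that lie in it. We call $(H,F)$ \emph{branched} if some hub has valence at least $3$, and \emph{unbranched} otherwise. In a hub $B$ of valence $2$, the strands are attached at two vertices $a$ and $b$, possibly equal, which we call its \emph{terminals}. Set
\[
\kappa(B)=\abs{V(B)}-1-\dist_B(a,b),
\]
the number of vertices of $B$ missed by a shortest path between its terminals. For an unbranched pair, let $\kappa=\kappa(H,F)$ be the sum of $\kappa(B)$ over the hubs of valence $2$.

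\begin{namedthm*}{Theorem~\ref{thm:main}}
There are constants $c,K>0$, depending only on $(H,F)$, such that the following hold for all large $n$.
\begin{enumerate}[$(a)$]
\item If $(H,F)$ is branched, then
\[
\exp(\exp(cn/\log n))\leq\abs{\Arith(H_n)}\leq\exp(\exp(Kn)).
\]
\item If $(H,F)$ is unbranched and $\kappa\geq1$, then
\[
\exp\bigl(n^{\kappa+1}/(\log n)^K\bigr)\leq\abs{\Arith(H_n)}\leq\exp\bigl(Kn^{\kappa+1}\log n\bigr).
\]
\item If $(H,F)$ is unbranched and $\kappa=0$, then either $H_n$ is a cycle or
\[
c\,C(N)\leq\abs{\Arith(H_n)}\leq K\,C(N),\qquad\text{where }N=\abs{V(H_n)}.
\]
\end{enumerate}
\end{namedthm*}

Thus I-graphs behave like bidents, while Y-graphs do not. For fixed $a$, the Y-graph with legs of lengths $a$, $n$, and $n$ has $\exp(n^{a+1+o(1)})$ arithmetical structures. If all edges of a graph other than a path or a cycle are subdivided, then part $(a)$ applies. The next theorem shows that exponential growth is exceptional among all graphs, and not only among subdivisions.

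\begin{namedthm*}{Theorem~\ref{thm:hereditary}}
Let $\mathcal C$ be a class of graphs closed under taking induced subgraphs. Exactly one of the following holds.
\begin{enumerate}[$(a)$]
\item Every sufficiently large connected graph in $\mathcal C$ is a cycle or consists of two connected graphs of bounded size joined by a path. Those of the second kind with $N$ vertices have $\Theta(C(N))$ arithmetical structures.
\item For all large $N$, some connected graph in $\mathcal C$ with $N$ vertices has at least $\exp(N^2/(\log N)^K)$ arithmetical structures, where $K$ is an absolute constant.
\end{enumerate}
\end{namedthm*}

Our lower bounds come from labeling the vertices a few at a time while keeping the determinant equal to $1$. In Section~\ref{sec:unimodular}, we show that two long paths linked by a weight $w$ offer a free choice of a divisor of $w^2+1$ at every step. The task is therefore to reach a weight for which $w^2+1$ has many prime factors. In Section~\ref{sec:three}, we do this for three long paths by showing that the weights can be made Lucas numbers of exponentially large index. In Section~\ref{sec:two}, we use growth in $\SL_2(\FF_p)$ to show that, with two long paths, each additional vertex can multiply the number of prime factors by $n^{1-o(1)}$. The results of these two sections (Theorems~\ref{thm:three} and~\ref{thm:two}) apply to every graph containing a suitable induced subgraph. Section~\ref{sec:bounds} derives the matching upper bounds from the matrix-tree theorem.

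In Section~\ref{sec:critical}, we turn to critical groups, whose largest order on the bident with $N$ vertices is $2N-5$~\cite{A20}. We show that the largest order on $H_n$ is $\exp(\exp(\Theta(n)))$, $\exp(n^{\kappa+o(1)})$, or at most polynomial in $n$, in the three cases of Theorem~\ref{thm:main} respectively (Theorem~\ref{thm:critical}).

Several questions remain. We do not know whether the factor $\log n$ can be removed from the lower bound in Theorem~\ref{thm:main}$(a)$, as it can for stars, or which power of $\log n$ is correct in part $(b)$. Our methods also do not decide the question of Levine, recorded in~\cite{CV}, of whether the complete graph has the most arithmetical structures among graphs of its order.

\section{Unimodular labelings}\label{sec:unimodular}

In this section, we reduce the construction of arithmetical structures on a connected graph $G$ to the construction of certain labelings of its induced subgraphs.

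\subsection{Definition and basic properties}

Given $S\subseteq V$ and integers $d_v$ for $v\in S$, let $L_S$ be the principal submatrix of $\diag(\vd)-A$ indexed by $S$. We call the labeling \emph{unimodular} if $L_S$ is positive definite and has determinant $1$. The labeling of the empty set is unimodular by convention. For $u\notin S$, let $\va_u\in\{0,1\}^S$ be the indicator vector of the neighbors of $u$ in $S$. The \emph{weights} of a unimodular labeling are the numbers
\[
w(u,v)=A_{uv}+\va_u^\tp L_S^{-1}\va_v\qquad(u,v\notin S),
\]
where $u=v$ is allowed. If $u$ has no neighbor in $S$, then $w(u,v)=A_{uv}$. We call a set of vertices connected if it induces a connected subgraph.

\begin{lemma}\label{lem:positive}
The entries of $L_S^{-1}$, and hence the weights, are nonnegative integers. If $S$ is connected and both $u$ and $v$ have a neighbor in $S$, then $w(u,v)\geq1$.
\end{lemma}

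\begin{proof}
Integrality holds because $\det L_S=1$. Write $L_S=D-A_S$ with $D$ diagonal. By positive definiteness, the largest eigenvalue of the nonnegative matrix $D^{-1/2}A_SD^{-1/2}$, which is its spectral radius, is less than $1$. Hence $L_S^{-1}=\sum_{k\geq0}(D^{-1}A_S)^kD^{-1}$. This matrix is nonnegative, and all of its entries are positive if $S$ is connected.
\end{proof}

\begin{lemma}\label{lem:extend}
Fix a unimodular labeling of $S$, and let $X\subseteq V\setminus S$. Let $R$ be a positive definite integer matrix of determinant $1$, indexed by $X$, with $R_{xy}=-w(x,y)$ for $x\neq y$. Setting $d_x=R_{xx}+w(x,x)$ for $x\in X$ gives a unimodular labeling of $S\cup X$, whose weights are
\[
w'(u,v)=w(u,v)+\sum_{x,y\in X}w(u,x)(R^{-1})_{xy}\,w(y,v).
\]
\end{lemma}

\begin{proof}
The Schur complement of $L_S$ in $L_{S\cup X}$ is $R$, so $L_{S\cup X}$ is positive definite of determinant $1$. Give the remaining vertices the label $0$. Then $(-w'(u,v))$ is the Schur complement of $L_{S\cup X}$ in $\diag(\vd)-A$. Computing it by eliminating first $S$ and then $X$ gives the formula.
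\end{proof}

Taking $X=\{x\}$ and $R=(1)$ is always allowed. We call this the \emph{single move} at $x$. Its effect is
\begin{equation}\label{eq:single}
w'(u,v)=w(u,v)+w(u,x)w(x,v).
\end{equation}
This operation is inverse to Lorenzini's blow-up~\cite[1.8]{L89} and is a special case of the reduction of Keyes and Reiter~\cite{KR}. The next proposition is a variant of Lorenzini's result~\cite{L24} that every connected graph has an arithmetical structure with trivial critical group.

\begin{proposition}\label{prop:complete}
Let $S$ be a proper subset of $V$. Every unimodular labeling of $S$ extends to the $\vd$-vector of an arithmetical structure on $G$. In particular, $\abs{\Arith(G)}$ is at least the number of unimodular labelings of $S$.
\end{proposition}

\begin{proof}
After single moves, we may assume that $S=V\setminus\{v\}$. Set $d_v=w(v,v)$ and $r_v=1$, and let the restriction of $\vr$ to $S$ be $L_S^{-1}\va_v$. Then $\vr$ is a nonnegative primitive integer vector and $L\vr=\mathbf0$. If $\vr$ vanished at some vertex, it would vanish at all neighbors of that vertex, and hence everywhere. Thus $\vr$ is positive, and therefore so is $\vd$.
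\end{proof}

\subsection{Moves along paths}

Let $x,y\notin S$ be distinct, and suppose that $w=w(x,y)\geq1$. For each factorization $w^2+1=\alpha\beta$ into positive integers, we may apply Lemma~\ref{lem:extend} with $X=\{x,y\}$ and
\[
R=\begin{pmatrix}\alpha&-w\\-w&\beta\end{pmatrix},\qquad
R^{-1}=M_\alpha\coloneqq\begin{pmatrix}\beta&w\\w&\alpha\end{pmatrix}.
\]
We call this the \emph{double move} at $x,y$ with parameter $\alpha$. Different parameters give different values of $d_x$. Writing $\vq_u=(w(x,u),w(y,u))^\tp$, the new weights are
\begin{equation}\label{eq:double}
w'(u,v)=w(u,v)+\vq_u^\tp M_\alpha\vq_v.
\end{equation}

We will make these moves along paths that are pendant in some induced subgraph of $G$. The weights between vertices of that subgraph do not depend on the rest of $G$. Suppose that $x$ is the first unlabeled vertex on such a path and that $x'$ is the next one. Then $x'$ has no neighbor in $S$, so $w(x',x)=1$ and $w(x',z)=0$ for every vertex $z$ of the subgraph that is unlabeled and not on the path. Equation~\eqref{eq:single} shows that after the single move at $x$,
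\begin{equation}\label{eq:singlepath}
w'(x',z)=w(x,z).
\end{equation}
Similarly, let $y$ and $y'$ be the first two unlabeled vertices on a second pendant path. Then $\vq_{x'}=(1,0)^\tp$ and $\vq_{y'}=(0,1)^\tp$. After the double move at $x,y$, equation~\eqref{eq:double} gives
\begin{equation}\label{eq:doublepath}
w'(x',y')=w,\qquad \begin{pmatrix}w'(x',z)\\w'(y',z)\end{pmatrix}=M_\alpha\vq_z
\end{equation}
for $z$ on neither path. Since the weight between the two paths has not changed, the same parameters are available for the next double move. Writing $\omega(m)$ for the number of distinct prime factors of $m$, there are at least $2^{\omega(w^2+1)}$ of them.

\section{Graphs with three long paths}\label{sec:three}

Let $Y_n$ be the tree formed by three paths of length $n$ with a common endpoint. Let $Y_n'$ be the graph formed from three disjoint paths on $n$ vertices by joining one endpoint of each in a triangle. In this section, we show that any connected graph containing one of these as an induced subgraph has nearly doubly exponentially many arithmetical structures.

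\subsection{Lucas numbers as weights}

Let $\Fib_m$ and $\Luc_m$ be the Fibonacci and Lucas numbers, so that $\Luc_0=2$, $\Luc_1=1$, and $\Luc_2=3$. Binet's formulas give
\begin{equation}\label{eq:lucas}
\Luc_u+\Luc_v\Luc_{u+v}=\Luc_{u+2v}\quad(v\text{ odd}),\qquad
\Luc_u^2+1=\frac{\Fib_{3u}}{\Fib_u}\quad(u\text{ odd}).
\end{equation}
Let $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:lucas}
Suppose that $G$ contains $Y_n$ or $Y_n'$ as an induced subgraph. Let $g$ be a product of $j$ matrices from $\{U,U^\tp\}$, where $2j+3\leq n$, and let $(u,v)^\tp=g(1,1)^\tp$. Then there is a unimodular labeling with three unlabeled vertices whose pairwise weights are $\Luc_u$, $\Luc_v$, and $\Luc_{u+v}$.
\end{lemma}

\begin{proof}
For $Y_n'$, start with the empty labeling. For $Y_n$, start by giving the center the label $1$. We follow the three pairwise weights between the first unlabeled vertices of the three paths. Initially these are $1,1,1$. By~\eqref{eq:single} and~\eqref{eq:singlepath}, a single move on one path adds to the weight between the other two paths the product of the other two weights, and it leaves those two weights unchanged. We may apply this to whichever of the three weights we like.

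Two moves produce $3,1,1$, which is the required triple for $(u,v)=(1,1)$. Now suppose that the weights are $\Luc_u,\Luc_v,\Luc_{u+v}$, with $v$ odd. By~\eqref{eq:lucas}, a move that changes $\Luc_u$ produces the triple belonging to the pair $(u+v,v)$, and a second move produces the triple belonging to $(u+2v,v)$. Symmetrically, if $u$ is odd, two moves pass from $(u,v)$ to $(u,v+2u)$. These are the actions of $U$ and $U^\tp$, and they keep both entries odd. In all we make $2j+2\leq n-1$ moves along the paths, so no path is exhausted.
\end{proof}

\subsection{Choosing the index}

We now follow the strategy that Konyagin~\cite{Kon} used for Egyptian fractions, which is to make the index highly composite and then count primitive prime divisors. To choose the index we need the following expansion theorem, which is a consequence of Selberg's eigenvalue bound and a special case of~\cite[Theorem 1]{BV}. There is an $\epsilon>0$ such that, for every odd $Q\geq3$ and every set $\mathcal X$ containing at most half of the elements of $\SL_2(\ZZ/Q\ZZ)$,
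\begin{equation}\label{eq:selberg}
\abs{\mathcal X\cup U\mathcal X\cup U^\tp\mathcal X}\geq(1+\epsilon)\abs{\mathcal X}.
\end{equation}
Here $U$ and $U^\tp$ generate the group because $Q$ is odd. Their inverses are not needed in~\eqref{eq:selberg} because $\abs{g^{-1}\mathcal X\setminus\mathcal X}=\abs{g\mathcal X\setminus\mathcal X}$ for every $g$.

\begin{theorem}\label{thm:three}
There is an absolute constant $c>0$ such that, for all large $n$, every connected graph $G$ containing $Y_n$ or $Y_n'$ as an induced subgraph satisfies
\[
\abs{\Arith(G)}\geq\exp(\exp(cn/\log n)).
\]
\end{theorem}

\begin{proof}
Let $Q$ be the product of the $k$ smallest primes greater than $3$, so that $\log Q=O(k\log k)$. By~\eqref{eq:selberg}, products of $O(\log Q)$ matrices from $\{U,U^\tp\}$ cover more than half of $\SL_2(\ZZ/Q\ZZ)$. If two subsets of a finite group each contain more than half of it, then their product is the whole group. Hence some product $g$ of $O(\log Q)$ such matrices satisfies $g(1,1)^\tp\equiv(0,1)^\tp\pmod Q$. If $k=\floor{c'n/\log n}$ for a small absolute constant $c'$, then Lemma~\ref{lem:lucas} applies to $g$. We obtain a unimodular labeling and unlabeled vertices $x,y,z$ with $w(x,y)=\Luc_u$, where $u$ is an odd multiple of $Q$.

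By Carmichael's theorem~\cite{Car}, for each $m\notin\{1,2,6,12\}$ there is a prime that divides $\Fib_m$ but no earlier Fibonacci number of positive index. Such a prime divides $\Fib_i$ exactly when $m\mid i$. Let $3^s$ be the largest power of $3$ dividing $u$. For each of the $2^k$ divisors $t$ of $Q$, the odd number $m=3^{s+1}t$ divides $3u$ but not $u$. The corresponding primes are distinct, and they divide $\Fib_{3u}/\Fib_u=\Luc_u^2+1$.

There are thus at least $2^{2^k}$ double moves at $x,y$. They give distinct unimodular labelings of a set that omits $z$, and the theorem follows from Proposition~\ref{prop:complete}.
\end{proof}

\section{Graphs with two long paths}\label{sec:two}

When only two long paths are available, the weight $w$ between them can be changed only by labeling some other vertex $z$. By~\eqref{eq:doublepath}, double moves made beforehand replace $\vq_z$ by $(q_1',q_2')^\tp=g\vq_z$, where $g$ is any product of the matrices $M_\alpha$. The single move at $z$ then replaces $w$ by $w+q_1'q_2'$. In this section, we show that a good choice of $g$ greatly increases $\omega(w^2+1)$.

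\subsection{Products of matrices}

Fix $w\geq1$, and let $t\geq2$ be the number of positive divisors of $w^2+1$. Matrices act on the real projective line by fractional linear transformations.

\begin{lemma}\label{lem:pingpong}
The $t^k$ products $M_{\alpha_1}\dotsm M_{\alpha_k}$ are distinct. For any points $\xi$ and $\eta$ of the real projective line, at most $(k+2)t^2$ of these products send $\xi$ to $\eta$.
\end{lemma}

\begin{proof}
The matrix $M_\alpha$ maps $[0,\infty]$ into $(0,\infty)$, and it maps $(0,\infty)$ onto the open interval with endpoints $w/\alpha$ and $(1+w^{-2})w/\alpha$. If $\alpha<\alpha'$ are divisors of $w^2+1$, then $\alpha\leq w^2$, so $\alpha'\geq(1+w^{-2})\alpha$. These intervals are therefore pairwise disjoint. It follows that $\alpha_1,\dotsc,\alpha_k$ can be read off in turn from the image of the point $1$, which proves the first claim. Since $M_\alpha^{-1}$ is the conjugate of $M_\beta$ by $\xi\mapsto-\xi$, the inverses likewise map $(-\infty,0)$ onto pairwise disjoint subintervals of $(-\infty,0)$.

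Given a product that sends $\xi$ to $\eta$, put $\xi_k=\xi$ and $\xi_{i-1}=M_{\alpha_i}\xi_i$, so that $\xi_0=\eta$. Let $j$ be the least index with $\xi_j\notin(0,\infty)$, taking $j=k+1$ if there is none. Then $\eta$ and $j$ determine $\alpha_i$ for all $i<j$. For $i>j$ we have $\xi_i\in(-\infty,0)$, since otherwise $\xi_j$ would lie in $(0,\infty)$. Hence $\xi$ and $j$ determine $\alpha_i$ for all $i>j+1$. There are $k+2$ choices of $j$ and at most $t^2$ choices for the remaining parameters.
\end{proof}

For $g_0,g_1,g_2\in\SL_2(\ZZ)$, put $x=g_0^{-1}g_1$ and $y=g_0^{-1}g_2$, and define the integer
\[
\Delta(g_0,g_1,g_2)=\tr\bigl(x^{60}y^{60}x^{-60}y^{-60}\bigr)-2.
\]
We use $\Delta$ to detect generation modulo $p$, in the spirit of the treatment of subgroups in~\cite{BG}.

\begin{lemma}\label{lem:nonzero}
Let $k$ be sufficiently large, independently of $w$. Let $\Omega$ be a set of at least $t^{k/2}$ of the products in Lemma~\ref{lem:pingpong}, all congruent to one another modulo $3$. Then $\Delta\neq0$ for at least three quarters of the triples in $\Omega^3$.
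\end{lemma}

\begin{proof}
The kernel of reduction modulo $3$ in $\SL_2(\ZZ)$ is torsion-free. So if $g_1\neq g_0$, then $x$ is parabolic or hyperbolic. It has one or two fixed points on the complex projective line, these are real, and they are also the fixed points of $x^{60}$. The same holds for $y$ if $g_2\neq g_0$.

Two matrices in $\SL_2(\mathbb C)$ have a common eigenvector exactly when their commutator has trace $2$. Thus, if $g_1\neq g_0$ and $\Delta=0$, then $g_2\xi=g_0\xi$ for some fixed point $\xi$ of $x$. By Lemma~\ref{lem:pingpong}, this leaves at most $2(k+2)t^2$ choices of $g_2$. The proportion of triples with $\Delta=0$ is therefore at most $(1+2(k+2)t^2)/t^{k/2}$, which is less than $1/4$ for large $k$.
\end{proof}

The next lemma rests on Helfgott's theorem~\cite{Hel}: there is an absolute constant $c_0$ such that every Cayley graph of $\SL_2(\FF_p)$ with respect to a generating set has diameter $O((\log p)^{c_0})$.

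\begin{lemma}\label{lem:cover}
There is an absolute constant $K_1$ with the following property. Let $p\geq5$ be prime, and let $m\geq(\log p)^{K_1}$. Suppose that each of $\mathcal B_1,\dotsc,\mathcal B_m\subseteq\SL_2(\ZZ)$ contains a triple with $p\nmid\Delta$. Then the product set $\mathcal B_1\dotsm\mathcal B_m$ maps onto $\Gamma=\SL_2(\FF_p)$.
\end{lemma}

\begin{proof}
We first show that $x$ and $y$ generate $\Gamma$ if $p\nmid\Delta$. Since $\Gamma$ is perfect, a proper subgroup of $\Gamma$ has proper image in $\PSL_2(\FF_p)$. By Dickson's classification~\cite[II.8.27]{Hup}, that image lies in a Borel subgroup, is cyclic or dihedral, or is isomorphic to $A_4$, $S_4$, or $A_5$. If $x$ and $y$ lie in such a subgroup, then in the first case they have a common eigenvector, in the second case $x^2$ and $y^2$ commute, and in the third case $x^{60}=\pm I$. In each case $p\mid\Delta$.

Let $\delta=O((\log p)^{c_0})$ be Helfgott's bound, and let $\mathcal X\subseteq\Gamma$ be nonempty with $\abs{\mathcal X}\leq\abs\Gamma/2$. The average of $\abs{g\mathcal X\setminus\mathcal X}$ over $g\in\Gamma$ is at least $\abs{\mathcal X}/2$. This function of $g$ is subadditive and invariant under inversion, so it is at least $\abs{\mathcal X}/(2\delta)$ at $x$ or at $y$. Consequently, for every $j$,
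\[
\abs{\mathcal B_j\mathcal X}\geq\abs{\mathcal X\cup x\mathcal X\cup y\mathcal X}\geq\Bigl(1+\frac1{2\delta}\Bigr)\abs{\mathcal X}.
\]
A product of $O(\delta\log p)$ of the sets thus covers more than half of $\Gamma$, and a product of twice as many covers all of it.
\end{proof}

\subsection{Producing prime factors}

The following proposition is the main step in this section. We split the product $g$ into blocks and impose one prime at a time. Each prime costs only a small part of the freedom that remains in each block.

\begin{proposition}\label{prop:amplify}
There is an absolute constant $K_2$ such that the following holds for all large $X$. Let $w$, $q_1$, and $q_2$ be positive integers at most $e^X$, and let $\ell$ be an integer with $(\log X)^{K_2}\leq\ell\leq X$. Then there is a product $g$ of at most $\ell$ of the matrices $M_\alpha$ for which $(q_1',q_2')^\tp=g(q_1,q_2)^\tp$ satisfies
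\[
\omega\bigl((w+q_1'q_2')^2+1\bigr)\geq\frac{\ell}{(\log X)^{K_2}}\,\omega(w^2+1).
\]
\end{proposition}

\begin{proof}
Put $K_2=K_1+2$, $m=\ceil{(4\log X)^{K_1}}$, and $k=\floor{\ell/m}$. Note that $k$ is large when $X$ is large. For $g\in\SL_2(\ZZ)$, let $\Psi(g)=(w+q_1'q_2')^2+1$. We construct a set $\Pi$ of primes, and sets $\Omega_1,\dotsc,\Omega_m$ of products of $k$ matrices $M_\alpha$, such that
\begin{enumerate}[(i)]
\item every $p\in\Pi$ divides $\Psi(g)$ for all $g\in\Omega_1\dotsm\Omega_m$; and
\item each $\Omega_j$ lies in one residue class modulo $3$ and has at least $t^k/(24X^{13\abs\Pi})$ elements.
\end{enumerate}
Since $\abs{\SL_2(\FF_3)}=24$, we can begin with $\Pi=\emptyset$. We claim that a new prime can be added to $\Pi$ whenever
\begin{equation}\label{eq:room}
24X^{13\abs\Pi}\leq t^{k/2}.
\end{equation}

Assume~\eqref{eq:room}, so that Lemma~\ref{lem:nonzero} applies to each $\Omega_j$. For a prime $p\leq X^4$, call an element of $\Omega_j$ \emph{popular} if its residue class modulo $p$ contains at least $\abs{\Omega_j}/(10X^{12})$ elements of $\Omega_j$. There are fewer than $X^{12}$ classes, so at least nine tenths of the elements of $\Omega_j$ are popular. Call $p$ \emph{bad for $j$} if $p$ divides $\Delta$ for every triple of popular elements of $\Omega_j$. In that case, the proportion of triples in $\Omega_j^3$ for which $\Delta$ is a nonzero multiple of $p$ is at least $(9/10)^3-1/4>2/5$.

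On the other hand, the entries of a matrix in $\Omega_j$ are at most $(3w^2)^k=\exp(O(X^2))$. A nonzero value of $\Delta$ therefore has $O(X^2)$ prime factors. Counting pairs consisting of a prime and a triple, we find that $O(X^2)$ primes are bad for $j$. Also, $q_1$ has $O(X)$ prime factors, and~\eqref{eq:room} gives $\abs\Pi\leq k\log t=O(X^2)$. The number of primes $p\leq X^4$ with $p\equiv1\pmod4$ has order $X^4/\log X$, which is much larger than $mX^2$. So we can choose such a prime that is not in $\Pi$, does not divide $q_1$, and is not bad for any $j$.

Let $\iota^2=-1$ in $\FF_p$. The group $\SL_2(\FF_p)$ is transitive on nonzero vectors, so one of its elements sends $(q_1,q_2)^\tp$ to $(1,\iota-w)^\tp$. By Lemma~\ref{lem:cover}, this element is the reduction of a product $g_1\dotsm g_m$ in which each $g_j\in\Omega_j$ is popular. Then $p\mid\Psi(g_1\dotsm g_m)$. Replace each $\Omega_j$ by the set of its elements that are congruent to $g_j$ modulo $p$, and add $p$ to $\Pi$. Conditions (i) and (ii) still hold, which proves the claim.

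We continue until~\eqref{eq:room} fails. Since $t\geq2^{\omega(w^2+1)}$ and $k$ is large, we then have
\[
\abs\Pi>\frac{(k/2)\log t-\log24}{13\log X}\geq\frac{k\,\omega(w^2+1)}{50\log X}\geq\frac{\ell\,\omega(w^2+1)}{(\log X)^{K_2}}.
\]
Any $g\in\Omega_1\dotsm\Omega_m$ is a product of $km\leq\ell$ matrices $M_\alpha$ and has the required property.
\end{proof}

\subsection{Lower bound on the number of arithmetical structures}

We now apply Proposition~\ref{prop:amplify} once for each vertex off a long path.

\begin{theorem}\label{thm:two}
There is an absolute constant $K\geq1$ with the following property. Let $P$ be an induced path in a connected graph $G$. Let $Z$ be a set of $\kappa\geq1$ vertices not on $P$ such that $V(P)\cup Z$ is connected and no vertex of $Z$ is adjacent to any of the first $n$ or last $n$ vertices of $P$. Put $J=\abs{V(P)}+\kappa$ and $\lambda=(\kappa\log J)^K$, and suppose that $n\geq\lambda$. Then
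\[
\abs{\Arith(G)}\geq\exp\bigl((n/\lambda)^{\kappa+1}\bigr).
\]
Moreover, some unimodular labeling has a weight $w$ between two distinct vertices with $\omega(w^2+1)\geq(n/\lambda)^\kappa$.
\end{theorem}

\begin{proof}
We work in the subgraph induced by $V(P)\cup Z$, in which the first $n$ and last $n$ vertices of $P$ form two pendant paths. Let $P_0$ be the rest of $P$, and suppose that it has $s\geq1$ vertices. Order $Z$ as $z_1,\dotsc,z_\kappa$ so that each $z_i$ has a neighbor in $P_0$ or among $z_1,\dotsc,z_{i-1}$. Put
\[
\ell=\floor*{\frac n{\kappa+2}},\qquad X=(17J)^{\kappa+1}.
\]
We have $J\geq4$, and hence $\log X\leq7\kappa\log J$. If $K$ is large enough, the hypothesis $n\geq\lambda$ ensures that $X$ is large and that
\begin{equation}\label{eq:gain}
\ell/(\log X)^{K_2}\geq2n/\lambda\geq2.
\end{equation}

Label the vertices of $P_0$ in order by $1,2,2,\dotsc,2$. This labeling is unimodular, and the $(i,j)$ entry of the inverse matrix is $s+1-\max\{i,j\}$. All weights are therefore at most $W_1=J^3$.

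We now carry out $\kappa$ stages. At any time, $x$ and $y$ denote the first unlabeled vertices on the two pendant paths. At the start of stage $i$, the labeled set is connected and each of $x,y,z_i$ has a neighbor in it, so $w=w(x,y)$ and both entries of $\vq_{z_i}$ are positive by Lemma~\ref{lem:positive}. We make the at most $\ell$ double moves that multiply $\vq_{z_i}$ by the matrix $g$ of Proposition~\ref{prop:amplify}, and then we make the single move at $z_i$. By~\eqref{eq:single}, \eqref{eq:doublepath}, and~\eqref{eq:gain}, this multiplies $\omega(w^2+1)$ by at least $n/\lambda$.

To justify the use of Proposition~\ref{prop:amplify}, we must check that the weights stay below $e^X$. Suppose that at the start of stage $i$ all weights between distinct vertices among $x,y,z_i,\dotsc,z_\kappa$ are at most $W_i\geq2$. The row sums of each $M_\alpha$ are at most $W_i^3$. After $j$ double moves, the entries of the vectors $\vq_z$ are therefore at most $W_i^{3j+1}$. By~\eqref{eq:double}, each of the double moves increases a weight $w(z,z')$ by at most $W_i^{6\ell}$. The weights in question are thus at most $W_i^{8\ell}$ before the single move and at most $W_{i+1}=W_i^{17\ell}$ after it. Hence $\log W_i\leq3(17\ell)^\kappa\log J\leq X$ at every stage.

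Initially $\omega(w^2+1)\geq1$, so after the last stage $\omega(w^2+1)\geq(n/\lambda)^\kappa$. Finally, make $\ell$ more double moves with arbitrary parameters. This is possible because $(\kappa+1)\ell<n$. Distinct sequences of parameters give distinct unimodular labelings of the same proper subset of $V$, and there are at least $2^{\ell\,\omega(w^2+1)}$ sequences. Since $\ell\log2\geq n/\lambda$ by~\eqref{eq:gain}, Proposition~\ref{prop:complete} completes the proof.
\end{proof}

Because $K$ is absolute, we may let $\kappa$ grow. The following consequence applies to the ladder graphs studied in~\cite{Ladder} and to all graphs of minimum degree at least $3$ and large diameter. By a \emph{geodesic} we mean a shortest path between its endpoints. We will often use the fact that the neighbors on a geodesic of a vertex off it lie among three consecutive vertices.

\begin{corollary}
There is an absolute constant $c>0$ such that, for all large $D$, the following holds. If a connected graph $G$ has a geodesic of length $D$ whose interior vertices all have degree at least $3$, then $\abs{\Arith(G)}\geq\exp(\exp(D^c))$.
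\end{corollary}

\begin{proof}
The middle third of the geodesic has at least $D/10$ neighbors off the geodesic, and none of them is adjacent to its first or last $n=\floor{D/4}$ vertices. Apply Theorem~\ref{thm:two} to $\kappa=\floor{D^{1/(2K)}}$ of these neighbors. For large $D$ we have $n/\lambda\geq3$, so $\log\abs{\Arith(G)}\geq3^{\kappa+1}$.
\end{proof}

\section{Bounds}\label{sec:bounds}

In this section, we bound the entries of $\vd$ from above and then prove Theorems~\ref{thm:main} and~\ref{thm:hereditary}. Given an arithmetical structure $(\vd,\vr)$ on $G$, put $\rho(v)=\log r_v$, and define the \emph{drop} of an edge $uv$ to be $\abs{\rho(u)-\rho(v)}$. Since $d_v=\sum_{u\sim v}r_u/r_v$, if every drop is at most $\delta$, then
\begin{equation}\label{eq:dropd}
d_v\leq Ne^\delta\quad\text{for all }v.
\end{equation}

\subsection{Exit maps}

Let $S$ be a nonempty proper subset of $V$. An \emph{exit map} on $S$ assigns to each $v\in S$ a neighbor $f(v)\in V$ in such a way that every orbit of $f$ eventually leaves $S$. We say that $f$ \emph{uses} the edges $vf(v)$. These $\abs S$ edges are distinct. They form a spanning tree of the multigraph obtained by identifying all vertices outside $S$, and they determine $f$. A \emph{boundary edge} of $S$ is an edge with exactly one end in $S$.

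\begin{lemma}\label{lem:forest}
For every arithmetical structure and every nonempty proper subset $S$ of $V$,
\[
\det L_S=\sum_f\prod_{v\in S}\frac{r_{f(v)}}{r_v}\geq1,
\]
where the sum is over the exit maps on $S$. In particular, $L_S$ is positive definite.
\end{lemma}

\begin{proof}
The matrix $\diag(\vr)^{-1}L\diag(\vr)$ has row sums zero and has entry $-r_u/r_v$ in position $(v,u)$ when $u\sim v$. It is thus the Laplacian of a weighted directed graph, and the formula is the matrix-tree theorem for its principal minors~\cite{Cha}. Since $G$ is connected, the sum is nonempty. So $\det L_S$ is a positive integer, and the same holds for all principal minors of $L_S$.
\end{proof}

As a first application, we recover a weak form of the bound of Keyes and Reiter~\cite{KR}.

\begin{corollary}\label{cor:crude}
On a connected graph with $N$ vertices, every drop is at most $2^NN\log N$.
\end{corollary}

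\begin{proof}
List the vertices as $v_1,\dotsc,v_N$ in weakly decreasing order of $\rho$, and put $y_j=\rho(v_1)-\rho(v_j)$. For $j<N$, the set $S=\{v_1,\dotsc,v_j\}$ has at most $N^N$ exit maps, so one of them satisfies $\sum_{i\leq j}(\rho(f(v_i))-\rho(v_i))\geq-N\log N$. The $i$-th term is at most $y_i$, and it is at most $y_i-y_{j+1}$ if $f(v_i)\notin S$. Hence $y_{j+1}\leq y_1+\dotsb+y_j+N\log N$, and the result follows by induction.
\end{proof}

\subsection{Upper bound on the drops}

Throughout this subsection, $(H,F)$ is unbranched, $H$ has $h$ vertices and $m$ edges, and $G$ is any subdivision of $(H,F)$. Fix an arithmetical structure on $G$, and put $\gamma=h^2+6m+1$.

Let $T\geq\log N$ be a threshold. An edge of a hub is \emph{tight} if its drop is at most $T$, and it is \emph{loose} otherwise. The \emph{clusters} are the components of the graph on $V$ formed by the tight edges. In particular, each interior vertex of a strand is a cluster by itself. A hub of valence $2$ is \emph{crossed} if its terminals lie in the same cluster, and a \emph{cliff} is a loose edge of a crossed hub. From the definitions we have the following property.
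\begin{enumerate}[$(*)$]
\item A cluster contains at most two ends of strand edges. If it contains two, then every other edge leaving it is a cliff.
\end{enumerate}
Let $\sigma(v)$ be the maximum of $\rho$ on the cluster containing $v$. Then $0\leq\sigma-\rho\leq hT$, and $\sigma=\rho$ outside the hubs. For an exit map $f$ on $S$, put
\[
\Phi(f)=\sum_{v\in S}\bigl(\sigma(f(v))-\sigma(v)\bigr).
\]

\begin{lemma}\label{lem:phi}
Every nonempty connected proper subset $S$ of $V$ has an exit map with $\Phi(f)>-\gamma T$.
\end{lemma}

\begin{proof}
The graph $G$ has cycle rank at most $m$, so $S$ spans at most $\abs S+m$ edges. Since $S$ is connected, each strand contains at most two boundary edges, so there are at most $2m$ boundary edges in all. An exit map thus omits at most $3m$ of the edges that meet $S$, and there are at most $N^{6m}$ exit maps. By Lemma~\ref{lem:forest}, one of them satisfies $\sum_{v\in S}(\rho(f(v))-\rho(v))\geq-6m\log N\geq-6mT$. Replacing $\rho$ by $\sigma$ lowers this sum by at most $h^2T$.
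\end{proof}

The next lemma says that there are no large drops at all unless one of two specific obstructions occurs in a hub.

\begin{lemma}\label{lem:gap}
Suppose that every loose edge has drop greater than $3\gamma T$ and that every cliff has drop greater than $6\gamma NT$. Then every edge of $G$ has drop at most $3\gamma T$.
\end{lemma}

\begin{proof}
Call an edge \emph{steep} if the values of $\sigma$ at its ends differ by more than $2\gamma T$. Since $h\leq\gamma$, it suffices to show that there is no steep edge. For the same reason, every loose edge is steep, and the values of $\sigma$ at the ends of a cliff differ by more than $5\gamma NT$. A \emph{ledge} is a steep edge that is not a cliff, and its \emph{height} is the larger value of $\sigma$ at its ends. Let $\mu$ be the maximum of $\sigma$, and suppose for a contradiction that a steep edge exists.

We will consider connected proper subsets $S$ that span no steep edge and for which $\sigma$ decreases along every boundary edge, traversed outward. If an exit map on such a set uses a cliff, then $\Phi(f)<-5\gamma NT+2\gamma NT<-\gamma T$. Hence the exit map given by Lemma~\ref{lem:phi} uses no cliff.

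\emph{Case 1: no ledge has height at least $\mu-2\gamma NT$.} Let $S$ be the set of vertices that can be reached from a fixed maximum of $\sigma$ along edges that are not steep. Then $\sigma\geq\mu-2\gamma NT$ on $S$, so every steep edge meeting $S$ is a cliff. The other end of such a cliff must have a smaller value of $\sigma$ and must lie outside $S$. Thus $S$ spans no steep edge, so $S\neq V$, and all boundary edges are cliffs along which $\sigma$ decreases. But every exit map uses a boundary edge, a contradiction.

\emph{Case 2: some ledge has height at least $\mu-2\gamma NT$.} Let $vv'$ be a ledge of greatest height, with $\sigma(v)>\sigma(v')$, and put $\theta=\sigma(v)-\gamma T$. Let $S$ be the component containing $v$ of the subgraph induced by $\{\sigma\geq\theta\}$. It is a union of clusters, it does not contain $v'$, and every boundary edge ends at a vertex with $\sigma<\theta$. It spans no ledge, since such a ledge would have height greater than $\theta+2\gamma T>\sigma(v)$. It spans no cliff, since $\mu-\theta<5\gamma NT$. So Lemma~\ref{lem:phi} gives an exit map $f$ on $S$ that uses no cliff and has $\Phi(f)>-\gamma T$.

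Every edge spanned by $S$ is a tight edge or a strand edge. Contract each cluster in $S$ to a point, keeping the strand edges. By $(*)$, the resulting connected multigraph has maximum degree at most $2$. The cluster of $v$ has degree at most $1$ in it, again by $(*)$, because the boundary edge $vv'$ is not a cliff. The multigraph is therefore a path $S_0,S_1,\dotsc,S_k$ of clusters, with $v\in S_k$. Let $s_i\geq\theta$ be the value of $\sigma$ on $S_i$, so that $s_k=\theta+\gamma T$. Edges within a cluster contribute nothing to $\Phi(f)$, and boundary edges contribute negative amounts. If $k=0$, each boundary edge used by $f$ contributes less than $-\gamma T$, which is a contradiction. So $k\geq1$.

By $(*)$, all boundary edges at $S_1,\dotsc,S_{k-1}$ are cliffs, so $f$ can leave $S$ only from $S_0$ or $S_k$. Moreover, every boundary edge at $S_k$ is steep. This is clear for loose edges, and if a strand edge is a boundary edge at $S_k$, then by $(*)$ it must be $vv'$.

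Let $e_i$ be the edge joining $S_{i-1}$ to $S_i$. If $f$ uses $e_i$ in the direction of $S_k$, then the orbit cannot return through $e_i$, so it goes on to use $e_{i+1},\dotsc,e_k$ in the same direction. The analogous statement holds for the direction of $S_0$. Hence there are $0\leq a\leq b\leq k$ such that $f$ uses $e_1,\dotsc,e_a$ toward $S_0$, uses $e_{b+1},\dotsc,e_k$ toward $S_k$, and uses no other $e_i$. Therefore
\[
\Phi(f)=(s_0-s_a+E_0)+(s_k-s_b+E_k),
\]
where $E_0\leq0$ and $E_k\leq0$ are the contributions of the boundary edges at $S_0$ and $S_k$. If $a\geq1$, then $f$ leaves $S$ from $S_0$, so $E_0<\theta-s_0$ and the first bracket is less than $\theta-s_a$. In particular, the first bracket is never positive.

If $f$ uses a boundary edge at $S_k$, then $E_k<-2\gamma T$ and $s_k-s_b\leq\gamma T$, so $\Phi(f)<-\gamma T$. If it does not, then the orbit of $v$ leaves from $S_0$. In that case $a=b=k$, and $\Phi(f)<\theta-s_k=-\gamma T$. Both conclusions contradict the choice of $f$.
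\end{proof}

\begin{proposition}\label{prop:drop}
Let $(H,F)$ be unbranched. There is a constant $K$, depending only on $(H,F)$, such that in every arithmetical structure on a subdivision with $N$ vertices, every drop is at most $KN^\kappa\log N$.
\end{proposition}

\begin{proof}
Start with $T=\log N$, and increase $T$ by the following two rules until the hypotheses of Lemma~\ref{lem:gap} hold. As $T$ increases, tight edges stay tight, clusters can only merge, and crossed hubs stay crossed.

If some loose edge has drop at most $3\gamma T$, multiply $T$ by $3\gamma$. That edge becomes tight, so this rule is used at most $m$ times.

Otherwise, if some cliff has drop at most $6\gamma NT$, multiply $T$ by $6\gamma N$. This cliff had drop greater than $3\gamma T>hT$, so it joined two different clusters of a crossed hub $B$, and these now merge. The cluster containing the terminals $a,b$ of $B$ has at least $\dist_B(a,b)+1$ vertices. Hence $B$ has at most $\kappa(B)+1$ clusters once it is crossed, and this rule is used at most $\kappa(B)$ times for $B$.

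The process therefore stops with $T\leq(3\gamma)^m(6\gamma N)^\kappa\log N$, and Lemma~\ref{lem:gap} applies.
\end{proof}

\subsection{Two graphs joined by a path}

When $\kappa=0$, Proposition~\ref{prop:drop} bounds the entries of $\vd$ by a polynomial in $N$. We combine this with the smoothing and subdivision operations of~\cite{B18,A20}.

\begin{proposition}\label{prop:catalan}
Let $B_1$ and $B_2$ be disjoint connected graphs, and let $G_n$ be obtained by joining a fixed vertex of $B_1$ to a fixed vertex of $B_2$ by a path of length $n\geq1$. There is a constant $K$, independent of $n$, such that
\[
C(n-1)\leq\abs{\Arith(G_n)}\leq K\,C(n).
\]
\end{proposition}

\begin{proof}
Number the vertices of the path $0,1,\dotsc,n$, starting in $B_1$. Call a structure \emph{smooth} if $d_i\geq2$ for $0<i<n$. If instead some such $d_i$ equals $1$, then $r_i=r_{i-1}+r_{i+1}$. Deleting vertex $i$ and joining its neighbors then gives a structure on $G_{n-1}$ with the same remaining $r$-values. Thus every structure on $G_n$ arises from a smooth structure on some $G_j$ with $1\leq j\leq n$ by repeatedly subdividing an edge of the path and giving the new vertex the sum of the two neighboring $r$-values.

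The ways to turn one edge into $k$ edges by this process correspond to the $C(k-1)$ full binary trees with $k$ leaves. The tree can be recovered recursively from the $r$-values, since the first vertex inserted has the smallest of the new values. Starting from any structure on $G_1$, we obtain the lower bound. Also, the number of structures on $G_n$ that arise from a given structure on $G_j$ is at most
\[
[x^n]\Bigl(\sum_{k\geq1}C(k-1)x^k\Bigr)^j=\frac j{2n-j}\binom{2n-j}{n}\leq\frac jn\,2^{-j}\binom{2n}n\leq2j\,2^{-j}C(n).
\]
For the upper bound, it therefore suffices to show that $G_j$ has $(2j)^{O(1)}$ smooth structures.

The graph $G_j$ is a subdivision of a fixed unbranched pair with $\kappa=0$. By Proposition~\ref{prop:drop} and~\eqref{eq:dropd}, there are $(2j)^{O(1)}$ possibilities for the restriction of $\vd$ to $B_1$ and $B_2$. This settles the case $j=1$. For $j\geq2$, let $i$ be an index that minimizes $r_i$ among $0<i<j$. We show that the restriction and $i$ together determine a smooth structure.

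The matrix $L_{V(B_1)}$ is invertible by Lemma~\ref{lem:forest}, so the equations at the vertices of $B_1$ determine $r_0/r_1$. Smoothness makes the sequence $r_0,\dotsc,r_j$ convex, so $r_1\geq\dotsb\geq r_i$. For $0<s<i$, we have $d_s=r_{s-1}/r_s+r_{s+1}/r_s$, where the last term lies in $(0,1]$. Hence $r_{s-1}/r_s$ determines both $d_s=\floor{r_{s-1}/r_s}+1$ and $r_s/r_{s+1}$. In this way we recover $d_1,\dotsc,d_{i-1}$ and $r_{i-1}/r_i$. Working from $B_2$, we similarly recover $d_{j-1},\dotsc,d_{i+1}$ and $r_{i+1}/r_i$. The two ratios give $d_i$.
\end{proof}

\subsection{Bounds on the total number of arithmetical structures}

It remains to find in $H_n$ the induced subgraphs required by Sections~\ref{sec:three} and~\ref{sec:two}. Note that if $(H,F)$ is unbranched, then the hubs and strands are arranged in a path or in a cycle.

\begin{lemma}\label{lem:find}
Let $n$ be large, and put $k=\floor{n/3}$.
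\begin{enumerate}[$(a)$]
\item If $(H,F)$ is branched, then $H_n$ contains $Y_k$ or $Y_k'$ as an induced subgraph.
\item If $(H,F)$ is unbranched and $\kappa\geq1$, then $H_n$ has an induced path $P$ and a set $Z$ of $\kappa$ vertices off $P$ such that $V(P)\cup Z$ is connected and no vertex of $Z$ is adjacent to the first $k$ or last $k$ vertices of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, choose three ends of strands at one hub $B$, and take the $k$ interior vertices nearest to each of these ends. Together with $B$, they induce a copy of $B$ with three pendant paths. In this subgraph, let $P$ be a geodesic between the tips of two of the pendant paths. Let $P'$ be a shortest path from the third tip to a vertex $z$ that has a neighbor on $P$. Then $P'$ is disjoint from $P$, and $z$ is its only vertex with neighbors on $P$. These neighbors lie in $B$ and among three consecutive vertices of $P$.

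If $z$ has one neighbor on $P$, then $P\cup P'$ induces three paths with a common endpoint. If it has exactly two and they are adjacent, then $P\cup P'$ induces three paths joined in a triangle. Otherwise $z$ is adjacent to both neighbors of some vertex of $P$, and deleting that vertex leaves three paths with common endpoint $z$. In every case, each of the three paths contains one of the pendant paths.

For $(b)$, choose a geodesic between the terminals in each hub of valence $2$, and let $Z$ be the set of remaining vertices of these hubs. The geodesics and the interiors of the strands form an induced path or an induced cycle. In the first case, let $P$ be this path. In the second, obtain $P$ by deleting a middle vertex of one strand.
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $c,K>0$, depending only on $(H,F)$, such that the following hold for all large $n$.
\begin{enumerate}[$(a)$]
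\item If $(H,F)$ is branched, then
\[
\exp(\exp(cn/\log n))\leq\abs{\Arith(H_n)}\leq\exp(\exp(Kn)).
\]
\item If $(H,F)$ is unbranched and $\kappa\geq1$, then
\[
\exp\bigl(n^{\kappa+1}/(\log n)^K\bigr)\leq\abs{\Arith(H_n)}\leq\exp\bigl(Kn^{\kappa+1}\log n\bigr).
\]
\item If $(H,F)$ is unbranched and $\kappa=0$, then either $H_n$ is a cycle or
\[
c\,C(N)\leq\abs{\Arith(H_n)}\leq K\,C(N),\qquad\text{where }N=\abs{V(H_n)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N=\Theta(n)$. The lower bounds in $(a)$ and $(b)$ follow from Lemma~\ref{lem:find} together with Theorems~\ref{thm:three} and~\ref{thm:two}. If all drops in all structures are at most $\delta$, then~\eqref{eq:dropd} gives $\abs{\Arith(H_n)}\leq(Ne^\delta)^N$. The upper bounds in $(a)$ and $(b)$ thus follow from Corollary~\ref{cor:crude} and Proposition~\ref{prop:drop}.

In $(c)$, each hub of valence $2$ is a path between its terminals. Hence $H_n$ is either a cycle or a pair of hubs of valence $1$ joined by a path of length $N-O(1)$. In the latter case, Proposition~\ref{prop:catalan} applies.
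\end{proof}

\begin{theorem}\label{thm:hereditary}
Let $\mathcal C$ be a class of graphs closed under taking induced subgraphs. Exactly one of the following holds.
\begin{enumerate}[$(a)$]
\item Every sufficiently large connected graph in $\mathcal C$ is a cycle or consists of two connected graphs of bounded size joined by a path. Those of the second kind with $N$ vertices have $\Theta(C(N))$ arithmetical structures.
\item For all large $N$, some connected graph in $\mathcal C$ with $N$ vertices has at least $\exp(N^2/(\log N)^K)$ arithmetical structures, where $K$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The count in $(a)$ follows from Proposition~\ref{prop:catalan}. Together with the count for cycles, it shows that the two alternatives exclude each other. Assume that $(b)$ fails.

Each solution of $\sum_{i=1}^k1/x_i=1$ with $k\geq2$ gives a structure on the complete graph with $k$ vertices, by setting $d_i=x_i-1$. It also gives one on the star with $k$ leaves, by labeling the center $1$ and the leaves $x_i$. There are at least $\exp(\exp(ck))$ solutions for large $k$~\cite{OAI,BvD}. So $\mathcal C$ omits some complete graph and some star, and by Ramsey's theorem its members have bounded degree.

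Define a \emph{$b$-spur} to be a path together with one further vertex whose neighbors form a nonempty subset of three consecutive vertices of the path, none of them among the first $b$ or last $b$. Suppose that $\mathcal C$ contained $b$-spurs for arbitrarily large $b$. Trimming their ends, it would contain an $\floor{N/3}$-spur with $N$ vertices for every large $N$. Theorem~\ref{thm:two} with $\kappa=1$ would then give $(b)$. So we may fix $b$ such that $\mathcal C$ contains no $b$-spur.

Let $G\in\mathcal C$ be large and connected. Its diameter $D$ is then large. Take a geodesic $p_0,\dotsc,p_D$. Since there is no induced $b$-spur, every vertex of $I=\{p_{b+2},\dotsc,p_{D-b-2}\}$ has degree $2$ in $G$.

Suppose first that $G-I$ is disconnected, so that it has two components. A vertex $u$ in the component of $p_{b+1}$ satisfies
\[
\dist(u,p_{b+1})+D-b-1=\dist(u,p_D)\leq D.
\]
This component therefore has bounded radius, and hence bounded size. The same holds for the other component, so $G$ has the form in $(a)$.

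Suppose instead that $G-I$ is connected. A geodesic in $G-I$ from $p_{b+1}$ to $p_{D-b-1}$ forms a long induced cycle together with $I$. If a vertex off this cycle had neighbors on it, they would lie among three consecutive vertices of that geodesic. Deleting a distant vertex of the cycle would then leave an induced $b$-spur. Hence $G$ is the cycle.
\end{proof}

\section{Critical groups}\label{sec:critical}

Finally, we apply the same tools to critical groups. Let $M(G)$ be the largest order of the critical group of an arithmetical structure on $G$.

\subsection{Basic properties}

A large weight gives a large critical group.

\begin{lemma}\label{lem:cyclic}
Suppose that some unimodular labeling has $w(x,y)\geq1$ for distinct unlabeled vertices $x$ and $y$. Then $G$ has an arithmetical structure whose critical group is cyclic of order at least $w(x,y)$.
\end{lemma}

\begin{proof}
Single moves do not decrease weights, so we may assume that the labeled set is $S=V\setminus\{x,y\}$. Put $w=w(x,y)$, and set $d_x=w+w(x,x)$ and $d_y=w+w(y,y)$. The Schur complement of $L_S$ in $L$ is then $\left(\begin{smallmatrix}w&-w\\-w&w\end{smallmatrix}\right)$. The vector with $r_x=r_y=1$ whose restriction to $S$ is $L_S^{-1}(\va_x+\va_y)$ lies in the kernel of $L$, and it is positive as in the proof of Proposition~\ref{prop:complete}. Since $L_S$ is invertible over $\ZZ$, the cokernel of $L$ is isomorphic to that of the Schur complement, which is $\ZZ\oplus\ZZ/w\ZZ$.
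\end{proof}

For upper bounds, let $\mathcal K$ be the critical group of $(\vd,\vr)$. As shown in~\cite{L89}, the adjugate of $L$ is $\abs{\mathcal K}\vr\vr^\tp$. The exit maps on $V\setminus\{v\}$ are the spanning trees of $G$ directed toward $v$, so Lemma~\ref{lem:forest} gives
\begin{equation}\label{eq:order}
\abs{\mathcal K}=\frac{\det L_{V\setminus\{v\}}}{r_v^2}=\sum_{\mathcal T}\prod_{u\in V}r_u^{\deg_{\mathcal T}(u)-2},
\end{equation}
where the sum is over the spanning trees $\mathcal T$ of $G$. When $G$ is a tree, this is Lorenzini's formula~\cite[Corollary 2.5]{L89}.

\subsection{Maximal order of a critical group}

\begin{theorem}\label{thm:critical}
There are constants $c,K>0$, depending only on $(H,F)$, such that the following hold for all large $n$.
\begin{enumerate}[$(a)$]
\item If $(H,F)$ is branched, then $\exp(\exp(cn))\leq M(H_n)\leq\exp(\exp(Kn))$.
\item If $(H,F)$ is unbranched and $\kappa\geq1$, then $\exp(n^\kappa/(\log n)^K)\leq M(H_n)\leq\exp(Kn^\kappa\log n)$.
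\item If $(H,F)$ is unbranched and $\kappa=0$, then $M(H_n)\leq n^K$.
\end{enumerate}
The lower bounds are attained by cyclic groups.
\end{theorem}

\begin{proof}
We begin with the lower bounds, using the subgraphs given by Lemma~\ref{lem:find}. In $(a)$, apply Lemma~\ref{lem:lucas} to an alternating product of $j=\floor{n/7}$ matrices $U$ and $U^\tp$. Then $\max\{u,v\}\geq2^j$, so one of the weights is at least $\Luc_{2^j}\geq\exp(\exp(cn))$. In $(b)$, Theorem~\ref{thm:two} gives a weight $w$ with
\[
w^2+1\geq2^{\omega(w^2+1)}\geq\exp\bigl(n^\kappa/(\log n)^{O(1)}\bigr).
\]
In both cases, Lemma~\ref{lem:cyclic} applies.

By~\eqref{eq:order} and Hadamard's inequality, $\abs{\mathcal K}\leq\prod_vd_v$. The upper bound in $(a)$ therefore follows from Corollary~\ref{cor:crude} and~\eqref{eq:dropd}.

Now suppose that $(H,F)$ is unbranched, and consider the term of~\eqref{eq:order} belonging to a spanning tree $\mathcal T$. Interior vertices of strands have degree at most $2$, so they contribute factors that are at most $1$. For a hub $B$, the tree contains at most $\abs{V(B)}-1$ edges of $B$, and at most two ends of strand edges lie in $B$. Hence
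\[
\sum_{u\in V(B)}(\deg_{\mathcal T}(u)-2)\leq0.
\]
If $r_B\geq1$ is the least $r$-value on $B$, it follows that $B$ contributes at most $\prod_{u\in V(B)}(r_u/r_B)^{\deg_{\mathcal T}(u)}$. By Proposition~\ref{prop:drop}, this is $\exp(O(n^\kappa\log n))$. The number of hubs is bounded, and $H_n$ has $n^{O(1)}$ spanning trees because its cycle rank is bounded. Summing over $\mathcal T$ gives the upper bounds in $(b)$ and $(c)$.
\end{proof}

\end{document}
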